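\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Kelly--Postle improvement\\ of the Caro--Wei bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the following theorem of Kelly and Postle. If the vertices of a graph are weighted so that each vertex $v$ has weight at most $1/(d(v)+1/2)$ and each clique has total weight at most $1$, then the independence number is at least the total weight of the graph. We take an independent set that maximizes the sum of the squares of the weights, and we move all of the weight onto it by a single discharging rule. The proof is self-contained, uses no induction, and fits on one page. A few more lines give the extension of the theorem to fractional coloring.
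\end{abstract}

\section{Introduction}

The \textit{independence number} $\alpha(G)$ of a graph $G$ is the maximum number of pairwise non-adjacent vertices in $G$. Tur\'an's Theorem~\cite{T41} implies that $\alpha(G)\geq n/(d+1)$ when $G$ has $n$ vertices and average degree $d$. Caro~\cite{C79} and Wei~\cite{W81} refined this to $\alpha(G)\geq\sum_{v\in V(G)}1/(d(v)+1)$, where $d(v)$ denotes the degree of $v$. Complete graphs attain both bounds. Kelly and Postle~\cite{KP24} showed that cliques are the only obstacle to replacing $d(v)+1$ with $d(v)+1/2$. In this paper, we prove their result by a direct counting argument.

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. We call $v$ \textit{simplicial} if $N[v]$ is a clique. For a real-valued function $h$ and a set $X$ of vertices, we write $h(X)=\sum_{v\in X}h(v)$.

\subsection{The Kelly--Postle bound}

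In terms of degrees and simplicial vertices, the improvement reads as follows.

\begin{theorem}[Kelly and Postle~\cite{KP24}]\label{simplicial thm}
  Let $G$ be a graph and let $\sigma\leq 1/2$. Suppose that no nonempty clique $K$ contains more than $(1-\sigma)(|K|-\sigma)$ simplicial vertices of $G$. Then $\alpha(G)\geq\sum_{v\in V(G)}1/(d(v)+1-\sigma)$.
\end{theorem}

The case $\sigma=0$ is the Caro--Wei Theorem, and the $5$-cycle gives equality when $\sigma=1/2$. By passing to the complement, Kelly and Postle also deduced a local stability version of Tur\'an's Theorem. Both results come from their main theorem, which is the statement we reprove.

\begin{theorem}[Kelly and Postle~\cite{KP24}]\label{main thm}
  Let $G$ be a graph, and let $f:V(G)\to\mathbb R$ satisfy
  \begin{equation}\label{hypothesis}
    f(v)\leq\frac{1}{d(v)+1/2}\ \text{ for every vertex } v
    \qquad\text{and}\qquad
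    f(K)\leq 1\ \text{ for every clique } K.
  \end{equation}
  Then $\alpha(G)\geq f(V(G))$.
\end{theorem}

For the reader's convenience, we recall their deduction of the first theorem from the second.

\begin{proof}[Proof of Theorem~\ref{simplicial thm} assuming Theorem~\ref{main thm}]
  Take $f(v)=1/(d(v)+1-\sigma)$. Consider a clique $K$ of size $k\geq 1$ containing $t$ simplicial vertices. These have degree at least $k-1$, and the other vertices of $K$ have degree at least $k$. Hence
  \begin{equation*}
    f(K)\leq\frac{t}{k-\sigma}+\frac{k-t}{k+1-\sigma}=\frac{k+t/(k-\sigma)}{k+1-\sigma}\leq 1,
  \end{equation*}
  so~\eqref{hypothesis} holds.
\end{proof}

\subsection{Earlier proofs and related ideas}

Theorem~\ref{main thm} was first obtained from a result on fractional coloring~\cite[Theorem~1.3]{KP18}. The shorter proof in~\cite{KP24} studies the cliques formed by the vertices of minimum degree in a minimum counterexample. It combines an averaging argument, reductions that identify vertices or add edges, and several estimates proved by calculus.

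Another possible route is the inequality $\alpha(G)\geq\sum_{v}2/(d(v)+\omega(v)+1)$ conjectured by Brause, Randerath, Rautenbach, and Schiermeyer~\cite{BRRS16}, where $\omega(v)$ is the size of a largest clique containing $v$. It implies Theorem~\ref{main thm} after an induction that removes the closed neighborhoods of simplicial vertices. We recall that Abiad, Kumar, and Pragada announced a proof of this conjecture through an inequality of Motzkin--Straus type, although we have not been able to verify the reference. Our proof uses none of these results, and it needs neither induction nor optimization over real variables.

The main idea is borrowed from approximation algorithms. Berman~\cite{B00} showed that, in graphs with no large induced star, one finds a heavy independent set by making local exchanges that increase the sum of the \emph{squares} of the weights. We use his objective function and the smallest of his exchanges. Our discharging rule divides each weight proportionally, a device familiar from the analysis of such algorithms (see~\cite{CH01}). For constant weights, the argument reduces to the count of neighbors in a maximum independent set that underlies Fajtlowicz's bound~\cite{F84}. Our contribution is the observation that squared weights make this count work when the weights vary, with exactly the constant $1/2$ required in~\eqref{hypothesis}.

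\subsection{Fractional coloring}

Kelly and Postle~\cite{KP18,KPb} extended Theorem~\ref{main thm} to fractional coloring. Our method also proves this extension, which we state in its weighted form.

\begin{theorem}\label{weighted thm}
  If $G$ and $f$ satisfy~\eqref{hypothesis}, then for every $w:V(G)\to\mathbb R_{\geq 0}$ there is an independent set $I$ with $w(I)\geq\sum_{v\in V(G)}w(v)f(v)$.
\end{theorem}

By linear programming duality (see~\cite[Theorem~2.1]{DSV14}), this says that some random independent set contains each vertex $v$ with probability at least $f(v)$.

\subsection{Outline of the paper}

In Section~\ref{discharging section} we define the discharging rule and prove our only lemma. In Section~\ref{main proof section} we deduce Theorem~\ref{main thm}. Section~\ref{weighted section} contains the proof of Theorem~\ref{weighted thm} and is not needed for Theorem~\ref{main thm}.

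\section{Discharging onto an independent set}\label{discharging section}

Throughout this section, $G$ is a graph, $g:V(G)\to\mathbb R_{>0}$ is any positive function, and $I$ is an independent set maximizing $\sum_{v\in I}g(v)^2$. For each vertex $u$, let
\begin{equation*}
  s(u)=\sum_{v\in I\cap N[u]}g(v)^2 .
\end{equation*}
Replacing $I\cap N[u]$ with $u$ leaves $I$ independent, so the choice of $I$ gives
\begin{equation}\label{one vertex}
  s(u)\geq g(u)^2>0 .
\end{equation}

Each vertex $u$ now divides its weight $g(u)$ among the vertices $v\in I\cap N[u]$, in proportion to $g(v)^2$. The total \textit{charge} received by $v\in I$ is
\begin{equation*}
  c(v)=\sum_{u\in N[v]}g(u)\,\frac{g(v)^2}{s(u)},
\end{equation*}
and since all of the weight is distributed,
\begin{equation}\label{conservation}
  c(I)=g(V(G)).
\end{equation}

\begin{lemma}\label{charge lemma}
  Every $v\in I$ satisfies $c(v)\leq g(N[v])$. If $v$ is not simplicial, then also $c(v)\leq(d(v)+1/2)\,g(v)$.
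\end{lemma}

\begin{proof}
  Every $u\in N[v]$ satisfies $s(u)\geq g(v)^2$, which gives the first bound. Together with~\eqref{one vertex}, it also gives
  \begin{equation*}
    r(u):=\frac{g(u)g(v)}{s(u)}\leq 1 .
  \end{equation*}
  Suppose that $v$ has distinct non-adjacent neighbors $x$ and $y$, named so that $s(x)\leq s(y)$. Since $c(v)=g(v)\sum_{u\in N[v]}r(u)$ and the sum has $d(v)+1$ terms, it suffices to prove that $r(x)+r(y)\leq 3/2$.

  Replacing $I\cap(N[x]\cup N[y])$ with $\{x,y\}$ leaves $I$ independent. As $v$ is counted in both $s(x)$ and $s(y)$, the choice of $I$ gives
  \begin{equation}\label{two vertices}
    g(x)^2+g(y)^2\leq s(x)+s(y)-g(v)^2 .
  \end{equation}
  Using in turn $ab\leq(a^2+b^2)/2$, then~\eqref{two vertices}, and then $g(v)^2\leq s(x)$, we obtain
  \begin{align*}
    r(x)s(x)+r(y)s(y)=g(v)g(x)+g(v)g(y)
    &\leq g(v)^2+\frac{g(x)^2+g(y)^2}{2}\\
    &\leq\frac{g(v)^2+s(x)+s(y)}{2}\leq s(x)+\frac{s(y)}{2}.
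  \end{align*}
  Since $r(x)\leq 1$ and $s(x)\leq s(y)$, it follows that
  \begin{equation*}
    \bigl(r(y)-1/2\bigr)s(y)\leq\bigl(1-r(x)\bigr)s(x)\leq\bigl(1-r(x)\bigr)s(y).
  \end{equation*}
  Dividing by $s(y)$ gives $r(x)+r(y)\leq 3/2$.
\end{proof}

\section{Proof of Theorem~\ref{main thm}}\label{main proof section}

The two bounds in Lemma~\ref{charge lemma} match the two conditions in~\eqref{hypothesis}.

\begin{proof}[Proof of Theorem~\ref{main thm}]
  Deleting the vertices with $f(v)\leq 0$ preserves~\eqref{hypothesis}, does not decrease $f(V(G))$, and does not increase $\alpha(G)$. So we may assume that $f$ is positive. Define $I$ and $c$ as in Section~\ref{discharging section} with $g=f$, and let $v\in I$. By Lemma~\ref{charge lemma} and~\eqref{hypothesis}, we have $c(v)\leq f(N[v])\leq 1$ if $v$ is simplicial, and $c(v)\leq(d(v)+1/2)f(v)\leq 1$ otherwise. Therefore, by~\eqref{conservation},
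  \begin{equation*}
    f(V(G))=c(I)\leq|I|\leq\alpha(G). \qedhere
  \end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{weighted thm}}\label{weighted section}

In this section we apply Lemma~\ref{charge lemma} to the product $wf$. Simplicial vertices are handled by a standard subtraction of weights, in the style of the local-ratio method of Bar-Yehuda and Even~\cite{BE85}.

\begin{proof}[Proof of Theorem~\ref{weighted thm}]
  We use induction on $|V(G)|$, the graph with no vertices being trivial. Note that~\eqref{hypothesis} passes to induced subgraphs. A vertex $v$ with $w(v)f(v)\leq 0$ can be deleted, so we may assume that $w$ and $f$ are positive.

  If $G$ has no simplicial vertex, define $I$ and $c$ as in Section~\ref{discharging section} with $g=wf$. By~\eqref{conservation}, Lemma~\ref{charge lemma}, and~\eqref{hypothesis},
  \begin{equation*}
    \sum_{v\in V(G)}w(v)f(v)=c(I)\leq\sum_{v\in I}(d(v)+1/2)f(v)w(v)\leq w(I).
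  \end{equation*}

  Otherwise, let $K$ be the closed neighborhood of a simplicial vertex, and let $z\in K$ minimize $w(z)$. Obtain $w'$ from $w$ by subtracting $w(z)$ at every vertex of $K$, so that $w'\geq 0$ and $w'(z)=0$. By induction applied to $G-z$, there is an independent set $I$ with $w'(I)\geq\sum_{v\in V(G)}w'(v)f(v)$. Enlarging $I$ preserves this inequality, so we may take $I$ to be a maximal independent set of $G$. Then $I$ meets every closed neighborhood, and in particular it meets $K$. Since $K$ is a clique, $f(K)\leq 1$, and therefore
  \begin{equation*}
    w(I)\geq w'(I)+w(z)\geq\sum_{v\in V(G)}w'(v)f(v)+w(z)f(K)=\sum_{v\in V(G)}w(v)f(v). \qedhere
  \end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE85}
R.~Bar-Yehuda and S.~Even.
\newblock A local-ratio theorem for approximating the weighted vertex cover problem.
\newblock {\em Ann. Discrete Math.}, 25:27--45, 1985.

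\bibitem{B00}
P.~Berman.
\newblock A $d/2$ approximation for maximum weight independent set in $d$-claw free graphs.
\newblock {\em Nordic J. Comput.}, 7(3):178--184, 2000.

\bibitem{BRRS16}
C.~Brause, B.~Randerath, D.~Rautenbach, and I.~Schiermeyer.
\newblock A lower bound on the independence number of a graph in terms of degrees and local clique sizes.
\newblock {\em Discrete Appl. Math.}, 209:59--67, 2016.

\bibitem{C79}
Y.~Caro.
\newblock New results on the independence number.
\newblock Technical report, Tel Aviv University, 1979.

\bibitem{CH01}
B.~Chandra and M.~M. Halld\'orsson.
\newblock Greedy local improvement and weighted set packing approximation.
\newblock {\em J. Algorithms}, 39(2):223--240, 2001.

\bibitem{DSV14}
Z.~Dvo\v{r}\'ak, J.-S. Sereni, and J.~Volec.
\newblock Subcubic triangle-free graphs have fractional chromatic number at most $14/5$.
\newblock {\em J. Lond. Math. Soc. (2)}, 89(3):641--662, 2014.

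\bibitem{F84}
S.~Fajtlowicz.
\newblock Independence, clique size and maximum degree.
\newblock {\em Combinatorica}, 4(1):35--38, 1984.

\bibitem{KP18}
T.~Kelly and L.~Postle.
\newblock Fractional coloring with local demands.
\newblock arXiv:1811.11806, version of 2018.

\bibitem{KP24}
T.~Kelly and L.~Postle.
\newblock Improving the Caro--Wei bound and applications to Tur\'an stability.
\newblock {\em Discrete Appl. Math.}, 358:33--43, 2024. arXiv:2407.17363.

\bibitem{KPb}
T.~Kelly and L.~Postle.
\newblock The local fractional Brooks' theorem.
\newblock Manuscript, cited in~\cite{KP24}.

\bibitem{T41}
P.~Tur\'an.
\newblock Eine Extremalaufgabe aus der Graphentheorie.
\newblock {\em Mat. Fiz. Lapok}, 48:436--452, 1941.

\bibitem{W81}
V.~K. Wei.
\newblock A lower bound on the stability number of a simple graph.
\newblock Technical Memorandum 81-11217-9, Bell Laboratories, 1981.

\end{thebibliography}
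\end{document}
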